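\documentclass{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\wb}{\overline}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
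\begin{document}
\begin{center}
{\bf\Large Smooth approximation of higher-order\\[1.5mm]
Sobolev functions on Jordan domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
Let $\Omega\sub\R^2$ be a Jordan domain and $p\in[1,\infty[$.
Restrictions of smooth functions on the plane are known to be dense
in $W^{1,p}(\Omega)$. We show that the corresponding assertion is
false for every higher order. In fact, we construct a single Jordan
domain with rectifiable boundary such that not even the bounded
functions are dense in $W^{k,p}(\Omega)$, for any $k\geq 2$ and
any~$p$. We also determine which lower-order terms can be retained:
if the derivatives of orders $m,\ldots,k$ are measured in~$L^p$, then
$C^\infty(\R^2)$ is dense on all Jordan domains if and only if
$k-m\leq 1$. Both results use Taylor polynomials which are glued
by a partition of unity.
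\end{abstract}

\section{Introduction and statement of the results}
Let $\Omega\sub\R^2$ be open and $p\in[1,\infty[$. For
$f\in L^1_{\rm loc}(\Omega)$ and $s\in\N_0$, we write $D^sf$ for the
family of all distributional derivatives of~$f$ of order exactly~$s$.
Given integers $0\leq m\leq k$, let $V^{m,k}_p(\Omega)$ be the vector
space of all $f\in L^1_{\rm loc}(\Omega)$ such that
$D^mf,\ldots,D^kf$ are $L^p$-functions. We endow it with the seminorm
\[
\|f\|_{m,k,p}\;:=\;\sum_{s=m}^k\|D^sf\|_{L^p(\Omega)}.
\]
Thus $V^{0,k}_p(\Omega)$ is the Sobolev space $W^{k,p}(\Omega)$, and
$V^{k,k}_p(\Omega)$ is the homogeneous Sobolev space
$L^{k,p}(\Omega)$. If $\Omega$ is bounded, then smooth functions on
the plane restrict to elements of $V^{m,k}_p(\Omega)$, and we can ask
whether $C^\infty(\R^2)$ is dense. A \emph{Jordan domain} is the
bounded component of the complement of a simple closed curve
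in~$\R^2$.\\[2.3mm]
Functions which are smooth inside~$\Omega$ are always dense in
$W^{k,p}(\Omega)$, by~\cite{MeS}. For $C^\infty(\R^2)$, density can
fail even if $\Omega$ is the interior of its closure (see \cite{Ami},
\cite{Kol}, \cite{OFa}). These examples are not Jordan domains, and
for good reason: Lewis~\cite{Lew} proved that $C^\infty(\R^2)$ is
dense in $W^{1,p}(\Omega)$ for every Jordan domain~$\Omega$ and
$p\in\,]1,\infty[$. Koskela and Zhang~\cite{KoZ} gave a proof which
covers all $p\in[1,\infty[$. This leaves the following
problem:\\[2.3mm]
\emph{Is $C^\infty(\R^2)$ dense in $W^{k,p}(\Omega)$ for every Jordan
domain~$\Omega$, if $k\geq 2$?}\\[2.3mm]
Positive answers are known under additional geometric hypotheses, for
example for quasidiscs~\cite{Jon} and for the classes of domains
studied by Smith, Stanoyevitch and Stegenga~\cite{SSS}. Without such
hypotheses, the best result we know is due to Nandi, Rajala and
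Schultz~\cite{NRS}, who also record the problem as unsolved. They
show that $W^{k,\infty}(\Omega)$ is dense in the \emph{homogeneous}
space $L^{k,p}(\Omega)$, for each bounded, simply connected planar
domain and all $k\in\N$ and $p\in[1,\infty[$. We answer the question
in the negative, for all exponents at once.
\begin{thm}\label{thm-main}
There exists a Jordan domain $\Omega\sub\R^2$ with rectifiable
boundary such that $W^{k,p}(\Omega)\cap L^\infty(\Omega)$ is not dense
in $W^{k,p}(\Omega)$, for each integer $k\geq 2$ and each
$p\in[1,\infty[$. In particular, neither $C^\infty(\R^2)$ nor
$W^{k,\infty}(\Omega)$ is dense.
\end{thm}
That bounded functions need not be dense in second-order spaces was
discovered by Maz'ya and Netrusov~\cite{MaN}. Their examples concern
the homogeneous spaces and hence cannot be simply connected,
by~\cite{NRS}.\\[2.3mm]
Theorem~\ref{thm-main} is the case $m=0$, $q=\infty$ of a more
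general result. It shows that no gain of integrability at all can be
achieved by approximation.
\begin{thm}\label{thm-neg}
There exists a Jordan domain $\Omega\sub\R^2$ with rectifiable
boundary which has the following property. For all $k,m\in\N_0$ with
$k-m\geq 2$ and all $1\leq p<q\leq\infty$, the closure of
\[
\{g\in V^{m,k}_p(\Omega)\colon D^mg\in L^q(\Omega)\}
\]
has infinite codimension in $V^{m,k}_p(\Omega)$.
\end{thm}
If the exponents are fixed, non-density already occurs for a Jordan
domain whose boundary is polygonal except at one point (see
Remark~\ref{rem-single}).\\[2.3mm]
The condition $k-m\geq 2$ is sharp. The next theorem adds one
lower-order term to the homogeneous seminorm considered
in~\cite{NRS}. Its case $k=1$ is the theorem of Lewis and
Koskela--Zhang, which we use in the proof.
\begin{thm}\label{thm-pos}
Let $\Omega\sub\R^2$ be a Jordan domain, $k\in\N$ and
$p\in[1,\infty[$. Then $C^\infty(\R^2)$ is dense in
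$V^{k-1,k}_p(\Omega)$.
\end{thm}
The boundary of~$\Omega$ may have positive area here. Together
with~\cite{NRS}, the preceding theorems cover all cases:
\begin{cor}\label{cor-class}
Let $k\in\N$, $m\in\{0,\ldots,k\}$ and $p\in[1,\infty[$. Then
$C^\infty(\R^2)$ is dense in $V^{m,k}_p(\Omega)$ for every Jordan
domain $\Omega\sub\R^2$ if and only if $k-m\leq 1$.
\end{cor}
Our starting point is Gl\"{o}ckner's construction of smoothing
operators in \cite[\S3]{Glo}. There, a function is replaced with
\begin{equation}\label{mix}
\sum_R h_R\,P_R,
\end{equation}
where $(h_R)$ is a partition of unity and the $P_R$ are Taylor
polynomials. Since the $h_R$ sum to~$1$, the cost of gluing depends
only on the order to which the polynomials agree where they are glued.
This device goes back to Whitney~\cite{Whi}; for Sobolev functions,
see also \cite{Jon} and~\cite{NRS}.\\[2.3mm]
We apply (\ref{mix}) on a domain made of rooms and narrow passages,
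a classical source of counterexamples (cf.\ \cite{MaN}). The passages
are dimensioned in such a way that neighbouring polynomials must
almost agree at a point, whereas a jump of the slope is cheap. To get
an idea for $(m,k)=(0,2)$, think of a chain of thin, stiff levers.
The fulcrum of each lever is tied to a separate room of comparatively
large area, where the $L^p$-norm keeps a function small. Each lever
then multiplies the value of the function by a large factor. As the
rooms are dead ends, the domain has no holes. The rate of growth along
the chain is a continuous linear functional which vanishes on bounded
functions, but not on a suitable function of the
form~(\ref{mix}).\\[2.3mm]
To prove Theorem~\ref{thm-pos}, we approximate the derivatives of
order $k-1$ one by one and restore their compatibility by solving
$\db$-equations. If $p=1$, these equations cannot be solved with the
required estimates for general data. We use~(\ref{mix}) to make the
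data regular on Whitney squares, and then borrow the modified Cauchy
kernel from the proof of Mergelyan's Theorem (cf.\
\cite[Lemma~20.2]{Rud}). The duality argument with stream functions in
Lemma~\ref{first-order} is of a kind familiar from \cite{Cha}
and~\cite{GiT}.

\section{Preliminaries on polynomials and Whitney squares}\label{sec-prel}
We fix notation and collect the standard estimates which are needed
later.
\begin{numba}\label{conv} (General conventions).
We let $\N:=\{1,2,\ldots\}$ and $\N_0:=\N\cup\{0\}$. The area of a
measurable set $A\sub\R^2$ is denoted by~$|A|$, and $u_A$ is the mean
value of a function~$u$ over~$A$. All $L^p$-norms refer to area,
including those on $\partial\Omega$. \emph{Rectangles} are open, with
sides parallel to the axes. If $R$ is a rectangle or a closed square
and $c>0$, then $cR$ is the open concentric rectangle whose sides are
$c$ times as long. The value of a constant~$C$ may change from line to
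line.\\[2.3mm]
The exterior $\R^2\setminus\wb{\Omega}$ of a Jordan domain~$\Omega$ is
connected and unbounded, with boundary $\partial\Omega$. By the
Schoenflies Theorem, $\wb{\Omega}$ has a decreasing basis of
neighbourhoods which are Jordan domains.
\end{numba}
\begin{numba}
Let $R$ be a rectangle, $d\in\N$ and $u\in W^{d,p}(R)$. There is a
unique polynomial $P^d_Ru$ of degree $<d$ such that
$\partial^\alpha(u-P^d_Ru)$ has mean value~$0$ on~$R$ for all
$|\alpha|<d$. It serves as an averaged Taylor polynomial. With $d$
and~$p$ understood, we abbreviate
\[
e_R(u)\;:=\;(\diam R)^d\,|R|^{-1/p}\,\|D^du\|_{L^p(R)}.
\]
\end{numba}
It is essential that the constants in the next lemma do not depend on
the shape of the rectangles. A proof is given in Appendix~\ref{appA}.
\begin{la}\label{rect}
Let $R$ be a rectangle, $d\in\N$, $p\in[1,\infty[$ and
$u\in W^{d,p}(R)$. The following holds with a constant~$C$ which
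depends only on $d$ and~$p$.
\begin{itemize}
\item[\rm(a)]
$\|D^s(u-P^d_Ru)\|_{L^p(R)}\leq C(\diam R)^{d-s}\|D^du\|_{L^p(R)}$
for $s\in\{0,\ldots,d\}$.
\item[\rm(b)]
If $d\geq 2$, then $u$ has a continuous representative and
$\sup_R|u-P^d_Ru|\leq C\,e_R(u)$.
\item[\rm(c)]
If $d\geq 2$ and $q\in[1,\infty[$, then
$\sup_{3R}|P^d_Ru|\leq C\,(|R|^{-1/q}\|u\|_{L^q(R)}+e_R(u))$.
\item[\rm(d)]
Let $d\geq 2$, let $N$ be another rectangle and
$u\in W^{d,p}(R\cup N)$. If $I\sub N$ is a line segment such that at
least a quarter of its length lies in~$R$, then
\[
\sup_I|u-P^d_Ru|\;\leq\; C\,(e_R(u)+e_N(u)).
\]
\end{itemize}
\end{la}
\begin{numba}\label{whit}
For a bounded open set $U\sub\R^2$, let $\cW(U)$ be the set of all
closed dyadic squares~$Q$ which are maximal subject to $9Q\sub U$.
We write $\ell_Q$ for the side length, $Q^*:=5Q$, and $Q\sim Q'$ if
$Q\cap Q'\not=\emptyset$. The usual properties of Whitney squares
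hold, with constants independent of~$U$ (cf.\
\cite[Chapter~VI, \S1]{Ste}). The squares cover~$U$ and have disjoint
interiors. If $Q\sim Q'$, then $\ell_{Q'}\leq 2\ell_Q$ and hence
$Q'\sub\wb{Q^*}$. Some point of $\R^2\setminus U$ has distance
$<14\ell_Q$ from the centre of~$Q$, and
\[
2\ell_Q\;\leq\;\dist(x,\partial U)\;\leq\;20\ell_Q
\quad\mbox{for all $x\in Q^*$.}
\]
In particular, the $Q^*$ have bounded overlap. There is a smooth
partition of unity $(h_Q)_{Q\in\cW(U)}$ on~$U$ such that
$|D^sh_Q|\leq C_s\ell_Q^{-s}$ and $h_Q$ is supported in
$\frac{5}{4}Q$. This support meets $Q'$ only if $Q'\sim Q$.
\end{numba}

\section{Proof of Theorems~\ref{thm-main} and~\ref{thm-neg}}
The theorems will follow from a more technical lemma, which provides
one chain of levers. Let
$\cE:=\{(p,q)\in\R^2\colon 1\leq p<q\}$.
\begin{la}\label{chain}
Let $d\geq 2$ be an integer and $(p_0,q_0)\in\cE$. There exist a
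neighbourhood~$\cU$ of $(p_0,q_0)$ in~$\cE$, a number $c\in\R$ and a
Jordan domain $Z\sub\,]c,\infty[\,\times\R$ with rectifiable boundary,
such that $\wb{Z}\cap(\{c\}\times\R)$ is a non-degenerate segment
$($the \emph{mouth} of~$Z)$ and the following holds for all
$(p,q)\in\cU$:
\begin{itemize}
\item[\rm(a)]
There is a linear functional $\Lambda\colon W^{d,p}(Z)\to\R$ which
vanishes on $W^{d,p}(Z)\cap L^q(Z)$ and satisfies
\[
|\Lambda(u)|\;\leq\;C\,(\|u\|_{L^p(Z)}+\|D^du\|_{L^p(Z)}).
\]
\item[\rm(b)]
For each $m\in\N_0$, there is a smooth function
$f\in V^{m,m+d}_p(Z)$ which vanishes near the mouth, such that
$\Lambda(\partial_1^mf)=1$.
\end{itemize}
\end{la}
We first choose parameters and describe~$Z$. In this section,
constants may depend on $d$, $m$, the exponents and the number~$\tau$
chosen below, but not on the indices $i$ and~$j$.
\begin{numba}\label{params}
For $\tau\in\,]0,\frac{1}{2d}[$, consider
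\[
\Pi(t):=\prod_{j=1}^{d-1}\Big(1-\frac{t}{j\tau}\Big)
\quad\mbox{and}\quad\lambda:=\Pi(1).
\]
Since $|\lambda|\to\infty$ as $\tau\to 0$, we can fix~$\tau$ such that
\begin{equation}\label{lam}
|\lambda|\geq 8\quad\mbox{and}\quad
|\lambda|^{q_0-p_0}>2^{dp_0}.
\end{equation}
For $i\in\N$, we set
\[
r_i:=2^{-i},\qquad\ell_i:=r_i^2,\qquad\rho_i:=\tau r_i/4,\qquad
A_i:=|\lambda|^i,
\]
\[
\beta_i:=\big(r_i^{d-1/2}/A_i\big)^{p_0},\qquad
\nu_i:=\big(r_i^{2d-1/2}/A_i\big)^{p_0},\qquad
\eta_i:=\beta_i/r_i,\qquad w_i:=\nu_i/\ell_i.
\]
The sequence $(\eta_i)$ is decreasing. As $A_i\geq r_i^{-3}$ and
$w_i/\eta_i=r_i^{dp_0-1}$, we have
\begin{equation}\label{order}
w_i\;<\;\eta_i\;\leq\;r_i^{7/2}\;<\;\ell_i/2.
\end{equation}
Fix $i_0\in\N$ such that $2\ell_i\leq\rho_i$ for all $i\geq i_0$.
For $(p,q)\in\cE$, let
\begin{eqnarray}
\omega_i&:=&A_i\big(r_i^{1-d}\beta_i^{1/p}+r_i^{1-2d}\nu_i^{1/p}\big)
\notag\\
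&&+\;A_i^{-1}\big(r_i^{d}\beta_i^{-1/p}+r_i^{2d}\nu_i^{-1/p}
+r_i^{-2}+\beta_i^{-1/q}\big).\label{omega}
\end{eqnarray}
This is a sum of six geometric sequences, whose ratios depend
continuously on $(p,q)$. At $(p_0,q_0)$, the first four are equal to
$r_i^{1/2}$ and the fifth is at most~$r_i$. The sixth has the ratio
$|\lambda|^{p_0/q_0-1}2^{(d-1/2)p_0/q_0}$, which is $<1$
by~(\ref{lam}). We let $\cU$ be a neighbourhood of $(p_0,q_0)$ on
which all six ratios are $<1$. For $(p,q)\in\cU$, the sequence
$(\omega_i)$ is then decreasing and summable.
\end{numba}
\begin{numba}\label{domain}
Let $a_i:=-2r_i$, whence $a_{i+1}-a_i=r_i$ and $a_i\to 0$. Let
$t_{ij}:=a_i+j\tau r_i$. For $i\geq i_0$ and
$j\in\{1,\ldots,d-1\}$, we define the rectangles
\begin{eqnarray*}
B_i&:=&\,]a_i+\ell_i,\,a_{i+1}-\ell_{i+1}[\;\times\;]{-\eta_i},\eta_i[,\\
M_{ij}&:=&\,]t_{ij}-\rho_i,\,t_{ij}+\rho_i[\;\times\;
]{-\ell_i}-2\rho_i,{-\ell_i}[,\\
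N_{ij}&:=&\,]t_{ij}-w_i,\,t_{ij}+w_i[\;\times\;]{-2\ell_i},w_i[,\\
N_{i0}&:=&\,]a_i-2\ell_i,\,a_i+2\ell_i[\;\times\;]{-w_i},w_i[
\qquad\mbox{(only if $i>i_0$).}
\end{eqnarray*}
Let $Z$ be the union of all of them, and $c:=a_{i_0}+\ell_{i_0}$. We
call the $B_i$ and $M_{ij}$ \emph{rooms}, and the $N_{ij}$ (including
$j=0$) \emph{necks}. By (\ref{order}) and the choice of $\tau$
and~$i_0$, the rooms have pairwise disjoint closures, and so do the
necks. Each neck meets exactly two rooms: $N_{i0}$ joins $B_{i-1}$
to~$B_i$, and $N_{ij}$ joins the square $M_{ij}$ to~$B_i$ if
$j\geq 1$. Up to constant factors, the diameters and areas are as
follows:
\begin{equation}\label{sizes}
\begin{array}{c|ccc}
 & B_i & M_{ij} & N_{ij}\\ \hline
\mbox{diameter} & r_i & r_i & r_i^2\\
\mbox{area} & \beta_i & r_i^2 & \nu_i
\end{array}
\end{equation}
The boundary of~$Z$ consists of the left side of~$B_{i_0}$ and two
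arcs which run from its endpoints to the origin. Apart from the
origin, one arc lies in the open upper half-plane, where it forms a
staircase. The other is its mirror image, except that it makes a
detour around each of the sets $N_{ij}\cup M_{ij}$. The parts of the
arcs over $[a_i,a_{i+1}]$ have length $\leq Cr_i$. Hence $Z$ is a
Jordan domain with rectifiable boundary, and its mouth is the left
side of~$B_{i_0}$.
\end{numba}
{\bf Proof of Lemma~\ref{chain}.} Let $(p,q)\in\cU$.\\[2.3mm]
(a) Let $u\in W^{d,p}(Z)$. By Lemma~\ref{rect}(b), we may assume
that~$u$ is continuous. Abbreviate
$\|u\|:=\|u\|_{L^p(Z)}+\|D^du\|_{L^p(Z)}$. By (\ref{omega}) and
(\ref{sizes}), we have
\begin{equation}\label{errs}
e_R(u)\;\leq\;CA_i\omega_i\,\|u\|\quad\mbox{and}\quad
|M_{ij}|^{-1/p}\;\leq\;CA_i\omega_i
\end{equation}
if $R$ is any of the rectangles $B_i$, $M_{ij}$, $N_{ij}$, $N_{i0}$
and $N_{i+1,0}$.

Let $i>i_0$ and consider the polynomial
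$\pi_i(t):=(P^d_{B_i}u)(t,0)$, which has degree $<d$. A quarter of the
horizontal axis of~$N_{i0}$ lies in~$B_i$, and likewise for
$N_{i+1,0}$. Parts (b) and~(d) of Lemma~\ref{rect} therefore show that
\begin{equation}\label{onaxis}
|u(t,0)-\pi_i(t)|\;\leq\;CA_i\omega_i\,\|u\|
\quad\mbox{for all $t\in[a_i,a_{i+1}]$.}
\end{equation}
For $j\in\{1,\ldots,d-1\}$, half of the segment
$\{t_{ij}\}\times\,]{-2\ell_i},0]\sub N_{ij}$ lies in~$M_{ij}$.
Moreover, its endpoint $(t_{ij},0)$ lies in $3M_{ij}$. We apply
Lemma~\ref{rect}(d), and then Lemma~\ref{rect}(c) with the
exponent~$p$, to obtain
\begin{equation}\label{fulcrum}
|u(t_{ij},0)|\;\leq\;|(P^d_{M_{ij}}u)(t_{ij},0)|+CA_i\omega_i\,\|u\|
\;\leq\;CA_i\omega_i\,\|u\|.
\end{equation}
Now $\Pi$ is the Lagrange polynomial which belongs to the first of the
$d$ nodes $0,\tau,\ldots,(d-1)\tau$. Lagrange interpolation thus
yields
\[
\pi_i(a_{i+1})\;=\;\lambda\,\pi_i(a_i)+\sum_{j=1}^{d-1}c_j\,\pi_i(t_{ij})
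\]
with numbers $c_j$ which depend only on $d$ and~$\tau$. Combining this
with (\ref{onaxis}) and~(\ref{fulcrum}), we get
\[
|u(a_{i+1},0)-\lambda\,u(a_i,0)|\;\leq\;CA_i\omega_i\,\|u\|.
\]
The numbers $y_i:=\lambda^{-i}u(a_i,0)$ hence satisfy
$|y_{i+1}-y_i|\leq C\omega_i\|u\|$, and
\begin{equation}\label{Lambda}
\Lambda(u)\;:=\;\lim_{i\to\infty}\lambda^{-i}u(a_i,0)
\end{equation}
exists. Since $(a_i,0)\in 3B_i$, we deduce from (\ref{onaxis}) and
Lemma~\ref{rect}(c) that
\begin{equation}\label{ysize}
|y_i|\;\leq\;CA_i^{-1}\beta_i^{-1/s}\|u\|_{L^s(B_i)}+C\omega_i\,\|u\|
\quad\mbox{for $s\in\{p,q\}$.}
\end{equation}
For $s=p$ and $i=i_0+1$, this gives $|y_{i_0+1}|\leq C\|u\|$, whence
$|\Lambda(u)|\leq C\|u\|$. If $u\in L^q(Z)$, we take $s=q$ instead.
Then $|y_i|\leq C\omega_i(\|u\|_{L^q(Z)}+\|u\|)$, and thus
$\Lambda(u)=0$.\\[2.3mm]
(b) Let $k:=m+d$. We define $\phi\colon[a_{i_0},0[\,\to\R$ via
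\[
\phi(t):=\lambda^i\,\Pi\Big(\frac{t-a_i}{r_i}\Big)
\quad\mbox{for $t\in[a_i,a_{i+1}]$.}
\]
As $\Pi(0)=1$ and $\Pi(1)=\lambda$, this function is well defined and
continuous. It satisfies $\phi(a_i)=\lambda^i$, and $\phi(t_{ij})=0$
for $j\in\{1,\ldots,d-1\}$. Let $\Phi$ be a $C^m$-function with
$\Phi^{(m)}=\phi$. To each room, we assign a Taylor polynomial
of~$\Phi$, regarded as a function of~$x_1$:
\begin{itemize}
\item
$P_{B_i}$ is the Taylor polynomial of order $k-1$ at the midpoint of
$[a_i,a_{i+1}]$. It coincides with~$\Phi$ on this interval.
\item
$P_{M_{ij}}$ is the Taylor polynomial of order~$m$ at~$t_{ij}$. Its
$m$th derivative vanishes, as $\phi(t_{ij})=0$.
\end{itemize}
Note that $P_{B_i}^{(k)}=0$ and
\begin{equation}\label{Psize}
|P_{B_i}^{(s)}(t)|\;\leq\;CA_i\,r_i^{m-s}
\quad\mbox{for $m\leq s\leq k$ and $|t-a_i|\leq 2r_i$.}
\end{equation}
Pick a smooth function $\chi\colon\R\to[0,1]$ with $\chi(t)=0$ for
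$t\leq\frac{1}{2}$ and $\chi(t)=1$ for $t\geq 1$. We define a
partition of unity $(h_R)$ on~$Z$, indexed by the rooms. On each
room~$R$, let $h_R:=1$. On a neck $N_{ij}$, let $R_{ij}$ be the room
other than~$B_i$ which it meets, and set
\[
h_{R_{ij}}(x):=\left\{\begin{array}{cl}
\chi((a_i-x_1)/\ell_i)&\mbox{if $j=0$;}\\
\chi(-x_2/\ell_i)&\mbox{if $j\geq 1$}
\end{array}\right.
\qquad\mbox{and}\qquad h_{B_i}:=1-h_{R_{ij}}.
\]
In all other cases, let $h_R$ vanish. By~(\ref{order}), these
definitions agree on the overlaps. Thus
\[
f\;:=\;\sum_R h_R\,P_R
\]
is a smooth function on~$Z$. Let us estimate $D^sf$ for
$m\leq s\leq k$.

On $M_{ij}$, we have $D^sf=0$. On~$B_i$, we have
$|D^sf|\leq CA_ir_i^{1-d}$, by (\ref{Psize}) and because
$P_{B_i}^{(k)}=0$. On a neck~$N_{ij}$,
\begin{equation}\label{onneck}
f\;=\;P_{B_i}+h_{R_{ij}}\,\delta\quad\mbox{with}\quad
\delta:=P_{R_{ij}}-P_{B_i}.
\end{equation}
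Both polynomials have the same derivatives at~$t_{ij}$ as~$\Phi$, up
to order~$m$ (recall that $t_{i0}=a_i$). Hence
$\delta^{(n)}(t_{ij})=0$ for $n\leq m$. For $m<n\leq k$, we have
$|\delta^{(n)}|\leq CA_ir_i^{m-n}$ on the neck, by~(\ref{Psize}). As
$|x_1-t_{ij}|\leq 2\ell_i$ there and $\ell_i\leq r_i$, Taylor's
Theorem shows that
\[
|\delta^{(n)}|\;\leq\;CA_i\,r_i^{-1}\ell_i^{\,m+1-n}
\quad\mbox{on $N_{ij}$, for all $n\in\{0,\ldots,k\}$.}
\]
Moreover, $|D^nh_{R_{ij}}|\leq C\ell_i^{-n}$ on~$N_{ij}$. The Leibniz
Rule now yields
\[
|D^sf|\;\leq\;CA_ir_i^{1-d}+CA_i\,r_i^{-1}\ell_i^{\,1-d}
\;\leq\;CA_i\,r_i^{1-2d}\quad\mbox{on $N_{ij}$.}
\]
Using (\ref{sizes}) and (\ref{omega}), we arrive at
\[
\|f\|_{m,k,p}\;\leq\;C\sum_{i\geq i_0}
A_i\big(r_i^{1-d}\beta_i^{1/p}+r_i^{1-2d}\nu_i^{1/p}\big)
\;\leq\;C\sum_{i\geq i_0}\omega_i\;<\;\infty.
\]
Since $\delta$ vanishes at~$a_i$ together with its first $m$
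derivatives if $j=0$, we infer from~(\ref{onneck}) that
$\partial_1^mf(a_i,0)=\phi(a_i)=\lambda^i$. So
$\Lambda(\partial_1^mf)=1$, by~(\ref{Lambda}).

Finally, we multiply~$f$ by a smooth function of~$x_1$ which is~$0$
for $x_1\leq a_{i_0+1}$ and~$1$ for $x_1\geq a_{i_0+2}$. This changes
$f$ only on finitely many of the rectangles, where all derivatives
of~$f$ are bounded. The product has the asserted properties.
$\,\square$\\[2.3mm]
{\bf Proof of Theorem~\ref{thm-neg}.}
For each $d\geq 2$, countably many of the neighbourhoods~$\cU$
provided by Lemma~\ref{chain} cover~$\cE$. We arrange the
corresponding domains, for all~$d$, in a sequence $(Z_n)_{n\in\N}$ in
which each of them occurs infinitely often. The conclusions of the
lemma are unaffected by translations and dilations. We may therefore
assume that the mouth of~$Z_n$ is centred at $(0,2^{-n})$ and that
$\partial Z_n$ has length $\leq 2^{-n-3}$. Then the $Z_n$ have
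pairwise disjoint closures, and their mouths lie on the right side of
the square $S:=\,]{-1},0[\,\times\,]0,1[$.

In $\partial S$, replace the mouth of each~$Z_n$ with the remainder of
$\partial Z_n$. We obtain a rectifiable simple closed curve. The
Jordan domain~$\Omega$ it bounds is the union of~$S$, the~$Z_n$, and
their mouths without the endpoints.

Now let $k$, $m$, $p$ and~$q$ be given. Since $\Omega$ is bounded, we
may assume that $q<\infty$. There is an infinite set $J\sub\N$ such
that Lemma~\ref{chain} applies to $Z_n$ with $d:=k-m$ and $(p,q)$,
for all $n\in J$. Let $\Lambda_n$ and $f_n$ be the corresponding
functionals and functions. Extending $f_n$ by zero, we get an element
of $V^{m,k}_p(\Omega)$. The linear functionals
\[
L_n\colon V^{m,k}_p(\Omega)\to\R,\quad
g\mapsto\Lambda_n\big((\partial_1^mg)|_{Z_n}\big)
\]
are continuous, and they vanish on all $g$ with $D^mg\in L^q(\Omega)$.
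Moreover, $L_n(f_n)=1$ and $L_n(f_{n'})=0$ for $n\not=n'$ in~$J$.
Hence the $f_n$ are linearly independent modulo the closure in
question. This proves Theorem~\ref{thm-neg}, and with it
Theorem~\ref{thm-main}. $\,\square$
\begin{rem}\label{rem-single}
For fixed exponents, the domain~$Z$ from \ref{domain} is already a
counterexample to density. Its boundary is locally a polygon, except
at the origin. Also note that the functionals $L_n$ are continuous
with respect to $\|D^mg\|_{L^p}+\|D^kg\|_{L^p}$. Density therefore
still fails if the intermediate derivatives are omitted from the
seminorm.
\end{rem}

\section{Proof of Theorem~\ref{thm-pos} and Corollary~\ref{cor-class}}
Throughout this section, $\Omega$ is a Jordan domain,
$p\in[1,\infty[$ and $k\geq 2$. After a dilation, we may assume that
$\diam\Omega<1$. Constants depend only on $k$ and~$p$. We begin with a
refinement of the first-order result, which takes care of boundaries
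of positive area.
\begin{la}\label{first-order}
For all $u\in W^{1,p}(\Omega)$ and $\ve>0$, there exists
$v\in C^\infty(\R^2)$ with
\[
\|v-u\|_{W^{1,p}(\Omega)}+\|\nabla v\|_{L^p(\partial\Omega)}\;<\;\ve.
\]
\end{la}
\begin{proof}
By \cite{KoZ}, we may assume that $u\in C^\infty(\R^2)$. We claim that
$1_\Omega\nabla u$ is in the closure of
$\{\nabla v\colon v\in C^\infty(\R^2)\}$ in $L^p(\wb{\Omega},\R^2)$.

Let $\sigma\in L^{p'}(\wb{\Omega},\R^2)$ annihilate all of these
gradients, where $p'$ is the conjugate exponent. Extended by zero,
$\sigma$ is divergence-free on~$\R^2$. Thus
$\sigma=(-\partial_2\psi,\partial_1\psi)$ for some
$\psi\in W^{1,p'}_{\rm loc}(\R^2)$. The exterior~$E$ of~$\Omega$ is
connected, so we may assume that $\psi=0$ on~$E$. If
$x\in\partial\Omega$, then every circle around~$x$ meets~$E$ (see
\ref{conv}). On almost every such circle, $\psi$ is absolutely
continuous and has a zero. Integrating along the circles, we find that
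\[
\int_{|y-x|<r}|\psi(y)|\,dy\;\leq\;
2\pi r\int_{|y-x|<r}|\nabla\psi(y)|\,dy\quad\mbox{for all $r>0$.}
\]
Hence $\psi(x)=0$ if $x\in\partial\Omega$ is a Lebesgue point of both
$\psi$ and $\nabla\psi$. As the gradient of a Sobolev function
vanishes almost everywhere on its zero set, $\sigma=0$ almost
everywhere on $\partial\Omega$. Consequently,
$\int_\Omega\sigma\cdot\nabla u=\int_{\wb{\Omega}}\sigma\cdot\nabla u=0$.
The claim follows with the Hahn--Banach Theorem.

Choose $v_n\in C^\infty(\R^2)$ with $\nabla v_n\to 1_\Omega\nabla u$
in $L^p(\wb{\Omega},\R^2)$. After adding constants, $v_n\to u$ in
$L^p_{\rm loc}(\Omega)$, by the Poincar\'{e} inequality. Passing to a
subsequence, we achieve convergence almost everywhere in~$\Omega$. Let
$\theta\in C^\infty_c(\R)$ satisfy $\theta(t)=t$ for~$t$ in a
neighbourhood of $u(\wb{\Omega})$. By dominated convergence,
$v:=\theta\circ v_n$ is as required for large~$n$.
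\end{proof}
\begin{numba}
We identify $\R^2$ with~$\C$, allow complex-valued functions, and
write $\partial$ and~$\db$ for the Wirtinger derivatives. For a
function~$f$ and a $\C^k$-valued function $G=(G_0,\ldots,G_{k-1})$,
let
\[
\cD f:=(\partial^{k-1-j}\db^jf)_{j=0}^{k-1}\quad\mbox{and}\quad
\curl G:=(\db G_j-\partial G_{j+1})_{j=0}^{k-2}.
\]
Then $\curl\cD f=0$, and $\|\cD f\|_{W^{1,p}(\Omega)}$ is equivalent
to $\|f\|_{k-1,k,p}$. For a bounded open set $U\sub\C$ and a
measurable function~$b$ on~$U$, we define
\[
\|b\|_U:=\|b\|_{L^p(U)}\;\mbox{ if $p>1$,}\qquad
\|b\|_U:=\sum_{Q\in\cW(U)}\ell_Q\|b\|_{L^2(Q)}\;\mbox{ if $p=1$.}
\]
In both cases, $\|b\|_{L^p(U)}\leq\|b\|_U$.
\end{numba}
\begin{la}\label{dbar}
Let $U$ be a Jordan domain with $\diam U\leq 1$. If $\|b\|_U<\infty$,
then there exists $V\in W^{1,p}(U)$ with $\db V=b$ and
\[
\|V\|_{L^p(U)}+\|\nabla V\|_U\;\leq\;C\,\|b\|_U,
\]
where $C$ is independent of~$U$. If $b$ is smooth, then so is~$V$.
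\end{la}
\begin{proof}
The last assertion holds since $\db$ is elliptic. Extend~$b$ by zero
and consider the Cauchy transform
$\cK b(z):=\frac{1}{\pi}\int b(\zeta)(z-\zeta)^{-1}\,d\zeta$, the
integral being taken with respect to area. Recall that $\db\cK b=b$
and $\|\nabla\cK b\|_{L^s(\C)}\leq C_s\|b\|_{L^s(\C)}$ for
$1<s<\infty$ (see \cite[Chapter~4]{AIM}). Moreover,
$\|\cK b\|_{L^p(U)}\leq C\|b\|_{L^p(U)}$, by Young's inequality. If
$p>1$, we can therefore take $V:=\cK b$.

Let $p=1$. As we can sum the solutions for the functions $1_Qb$, we
may assume that $b$ is supported in a single square $Q\in\cW(U)$, with
centre~$0$ and side length~$\ell$, and that $\|b\|_{L^2}=1/\ell$. Then
$\|b\|_{L^1}\leq 1$. By \ref{whit} and \ref{conv}, the exterior of~$U$
contains a polygonal arc~$K$ which starts at a point of modulus
$<14\ell$ and stays in $\{|z|\leq 15\ell\}$ until it ends on
$\{|z|=15\ell\}$. Thus $\diam K\geq\ell$. Let $\Psi$ map the
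complement of~$K$ in the Riemann sphere conformally onto the unit
disc, with $\Psi(z)=\kappa/z+O(|z|^{-2})$ at~$\infty$ and $\kappa>0$.
Koebe's Theorem gives $\kappa\geq\ell/4$. Hence
$\varphi:=\Psi/\kappa$ satisfies
\[
|\varphi|\leq 4/\ell\quad\mbox{and}\quad
\|\varphi'\|_{L^2(\C\setminus K)}=\sqrt{\pi}/\kappa\leq C/\ell,
\]
and $|\varphi(z)|\leq C/|z|$ by the Maximum Principle. We set
\[
V\;:=\;\cK b-\Big(\frac{1}{\pi}\int b\Big)\varphi.
\]
Then $\db V=b$ on~$U$, $\|V\|_{L^1(U)}\leq C$ and
$\|\nabla V\|_{L^2(U)}\leq C/\ell$. On $\{|z|>15\ell\}$, the function
$V$ is holomorphic, and it vanishes to second order at~$\infty$. Since
$|V|\leq C/\ell$ on $\{|z|=16\ell\}$, the Maximum Principle and
Cauchy's estimates show that
\begin{equation}\label{far}
|\nabla V(z)|\;\leq\;C\ell\,|z|^{-3}\quad\mbox{for $|z|\geq 30\ell$.}
\end{equation}
Each $Q'\in\cW(U)$ satisfies
$4\ell_{Q'}\leq\dist(Q',K)\leq|z|+15\ell$ for all $z\in Q'$. The
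squares which meet $\{|z|\leq 30\ell\}$ thus have total area
$\leq C\ell^2$. By the Cauchy--Schwarz inequality, they contribute at
most $C\ell\,\|\nabla V\|_{L^2(U)}\leq C$ to $\|\nabla V\|_U$. On any
other square, $|z|$ varies by a bounded factor only. By~(\ref{far}),
these squares contribute at most
$C\int_{|z|\geq 30\ell}\ell|z|^{-3}\,dz\leq C$.
\end{proof}
For $p=1$, we first have to smooth the given function. We use a
version of the operators from \cite[\S3]{Glo} whose mesh shrinks
towards the boundary.
\begin{la}\label{smoo}
The functions $f\in C^\infty(\Omega)\cap V^{k-1,k}_1(\Omega)$ with
\begin{equation}\label{regular}
\sum_{Q\in\cW(\Omega)}|Q|\,\sup_Q|D^kf|\;<\;\infty
\end{equation}
are dense in $V^{k-1,k}_1(\Omega)$.
\end{la}
\begin{proof}
By the argument of~\cite{MeS}, it suffices to approximate a smooth
function $f\in V^{k-1,k}_1(\Omega)$. With $P_Q:=P^k_{Q^*}f$ and $t>0$,
let
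\[
S_tf\;:=\;f+\sum_{\ell_Q<t}h_Q\,(P_Q-f),
\]
where $Q$ ranges through $\cW(\Omega)$. This function is smooth.
Lemma~\ref{rect}(a) and the Leibniz Rule give
\[
\|S_tf-f\|_{k-1,k,1}\;\leq\;C\sum_{\ell_Q<t}\|D^kf\|_{L^1(Q^*)},
\]
which tends to~$0$ as $t\to 0$. If $\ell_Q<t/2$, then
$S_tf=P_Q+\sum_{Q'\sim Q}h_{Q'}(P_{Q'}-P_Q)$ on~$Q$. Using the
equivalence of norms on polynomials of degree $<k$, and
Lemma~\ref{rect}(a) again, we obtain
\[
|Q|\sup_Q|D^kS_tf|\;\leq\;
C\ell_Q^{-k}\sum_{Q'\sim Q}\|P_{Q'}-P_Q\|_{L^1(Q)}
\;\leq\;C\sum_{Q'\sim Q}\|D^kf\|_{L^1((Q')^*)}.
\]
The right-hand side is summable in~$Q$. As only finitely many squares
have $\ell_Q\geq t/2$, the function $S_tf$ satisfies~(\ref{regular}).
\end{proof}
\begin{la}\label{almost}
Let $f\in V^{k-1,k}_p(\Omega)$. If $p=1$, assume that $f$ is smooth
and satisfies~{\rm(\ref{regular})}. For each $\ve>0$, there exist a
Jordan domain $U\supseteq\wb{\Omega}$ with $\diam U\leq 1$ and
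$G\in C^\infty(U,\C^k)$ such that
\[
\|G-\cD f\|_{W^{1,p}(\Omega)}+\|\curl G\|_U\;\leq\;C\ve.
\]
\end{la}
\begin{proof}
Let $F:=\cD f$ and $t\in\,]0,1]$. By Lemma~\ref{first-order}, there is
$H\in C^\infty(\R^2,\C^k)$ with
$\|H-F\|_{W^{1,p}(\Omega)}<t\ve$ and
$\|\nabla H\|_{L^p(\partial\Omega)}<\ve$. For all sufficiently small
Jordan domains $U\supseteq\wb{\Omega}$, we then have $\diam U\leq 1$
and
\begin{equation}\label{outside}
\|\nabla H\|_{L^p(U\setminus\Omega)}\;<\;\ve.
\end{equation}
If $p>1$, we can take $t:=1$ and $G:=H$, because $\curl F=0$
on~$\Omega$.

Let $p=1$. Before choosing~$H$, we fix a negative power~$t$ of~$2$ so
small that
\begin{equation}\label{layer}
\int_{\{x\in\Omega\colon\dist(x,\partial\Omega)\leq 20t\}}|\nabla F|
\;<\;\ve\quad\mbox{and}\quad
\sum_{Q\in\cW(\Omega),\;\ell_Q\leq t}|Q|\sup_Q|\nabla F|\;<\;\ve.
\end{equation}
Only finitely many dyadic squares~$Q$ with $\ell_Q\geq t/2$ satisfy
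$9Q\sub U$ but not $9Q\sub\Omega$. For each of them, the open set $9Q$
contains a point of the exterior of~$\Omega$. We shrink~$U$ so that it
omits these points. Then $\cW(U)$ and $\cW(\Omega)$ contain the same
squares of side length $\geq t/2$. In the rest of the proof, $Q$ and
$Q'$ range through $\cW(U)$, and $(h_Q)$ is the partition of unity
on~$U$. Define a smooth function on~$U$ via
\[
G\;:=\;\sum_{\ell_Q\geq t}h_Q\,F+\sum_{\ell_Q<t}h_Q\,H_Q,
\]
where $H_Q$ is the mean value. Near each square with
$\ell_Q\geq 2t$, we have $G=F$ and hence $\curl G=0$. For
$\ell_Q\leq t$, we set
\[
\mu_Q:=\left\{\begin{array}{cl}
\|\nabla H\|_{L^1(Q^*)}&\mbox{if $\ell_Q<t/2$;}\\
\|\nabla H\|_{L^1(Q^*)}+|Q|\sup_Q|\nabla F|
+t^{-1}\|F-H\|_{L^1(Q)}&\mbox{otherwise.}
\end{array}\right.
\]
All points of $Q^*\cap\Omega$ have distance $\leq 20t$ from
$\partial\Omega$ here, by~\ref{whit}. So (\ref{outside}),
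(\ref{layer}) and the choice of~$H$ imply that
$\sum_{\ell_Q\leq t}\mu_Q\leq C\ve$.

On a square $Q$ with $\ell_Q\leq t$, we have
\[
G-H_Q\;=\sum_{Q'\sim Q,\;\ell_{Q'}\geq t}\!\!h_{Q'}\,(F-H_Q)
\;+\sum_{Q'\sim Q,\;\ell_{Q'}<t}\!\!h_{Q'}\,(H_{Q'}-H_Q).
\]
The Poincar\'{e} inequality on~$Q^*$ gives
$|H_{Q'}-H_Q|\leq C\mu_Q/\ell_Q$. The first sum is empty unless
$\ell_Q\geq t/2$. In that case, $|\nabla F|\leq\mu_Q/|Q|$ and
$|F-H_Q|\leq|F-F_Q|+|F_Q-H_Q|\leq C\mu_Q/\ell_Q$ on~$Q$. Therefore
\[
\ell_Q\sup_Q|G-H_Q|+|Q|\sup_Q|\nabla G|\;\leq\;C\mu_Q.
\]
It follows that $\ell_Q\|\curl G\|_{L^2(Q)}\leq C\mu_Q$. Since
$\|H-H_Q\|_{W^{1,1}(Q)}\leq C\mu_Q$, we also get
$\|G-H\|_{W^{1,1}(Q)}\leq C\mu_Q$. Summing over all~$Q$ with
$\ell_Q\leq t$ and using that $\|H-F\|_{W^{1,1}(\Omega)}<\ve$, we
obtain the assertion.
\end{proof}
{\bf Proof of Theorem~\ref{thm-pos}.}
The case $k=1$ is covered by~\cite{KoZ}, so let $k\geq 2$. Let
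$f\in V^{k-1,k}_p(\Omega)$ be real-valued and $\ve>0$. By
Lemma~\ref{smoo}, we may assume that Lemma~\ref{almost} applies
to~$f$. Let $U$ and~$G$ be as there. Starting with $V_{k-1}:=0$, we
use Lemma~\ref{dbar} to find smooth functions $V_{k-2},\ldots,V_0$
on~$U$, one after the other, such that
\[
\db V_j\;=\;(\db G_j-\partial G_{j+1})+\partial V_{j+1}
\quad\mbox{and}\quad
\|V_j\|_{L^p(U)}+\|\nabla V_j\|_U\;\leq\;C\ve.
\]
Then $Y:=G-(V_0,\ldots,V_{k-1})$ is smooth on~$U$, with $\curl Y=0$
and
\begin{equation}\label{close}
\|Y-\cD f\|_{W^{1,p}(\Omega)}\;\leq\;C\ve.
\end{equation}
The forms $Y_j\,dz+Y_{j+1}\,d\bar z$ are closed for
$j\in\{0,\ldots,k-2\}$. As $U$ is simply connected, they have smooth
primitives $Y_j'$. These satisfy
$\db Y'_j=Y_{j+1}=\partial Y'_{j+1}$ for $j\leq k-3$, so the argument
can be repeated. After $k-1$ steps, we obtain $g\in C^\infty(U,\C)$
with $\cD g=Y$. Multiply the real part of~$g$ by a test function
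on~$U$ which is~$1$ near~$\wb{\Omega}$. By~(\ref{close}), the result
is an element of $C^\infty(\R^2)$ whose distance from~$f$ with respect
to $\|\cdot\|_{k-1,k,p}$ is at most~$C\ve$. $\,\square$\\[2.3mm]
{\bf Proof of Corollary~\ref{cor-class}.}
If $k-m\geq 2$, density fails on the domain from
Theorem~\ref{thm-neg}, as we see by taking $q:=\infty$. If $k-m=1$,
density holds by Theorem~\ref{thm-pos}. If $m=k$, then
$W^{k,\infty}(\Omega)$ is dense in $V^{k,k}_p(\Omega)$ by~\cite{NRS}.
This subspace is contained in $V^{k-1,k}_p(\Omega)$, so that
Theorem~\ref{thm-pos} applies to its elements. $\,\square$

\appendix
\section{Details for Section~\ref{sec-prel}}\label{appA}
{\bf Proof of Lemma~\ref{rect}.}
Let $a$ and $b$ be the side lengths of~$R$, and $P:=P^d_Ru$.\\[2.3mm]
(a) The one-dimensional Poincar\'{e} inequality, applied in each
variable, gives
\[
\|v-v_R\|_{L^p(R)}\;\leq\;
a\,\|\partial_1v\|_{L^p(R)}+b\,\|\partial_2v\|_{L^p(R)}
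\quad\mbox{for $v\in W^{1,p}(R)$.}
\]
We apply this to the functions $v:=\partial^\alpha(u-P)$, which have
mean value~$0$ for $|\alpha|<d$. The assertion follows by downward
induction on~$|\alpha|$.\\[2.3mm]
(b) On an interval of length~$a$, a smooth function satisfies
$\sup|v|\leq a^{-1}\int|v|+\int|v'|$. Using this in both variables, we
see that
\[
\sup_R|v|\;\leq\;\frac{1}{|R|}\int_R\big(|v|+a|\partial_1v|
+b|\partial_2v|+ab|\partial_1\partial_2v|\big)
\]
for all $v\in C^\infty(\R^2)$. Such functions are dense in
$W^{2,1}(R)$. Hence each $v\in W^{2,1}(R)$ has a continuous
representative which satisfies the same estimate. Take $v:=u-P$ and
use H\"{o}lder's inequality and~(a).\\[2.3mm]
(c) We have $\sup_{3R}|P|\leq C|R|^{-1}\int_R|P|$ for all polynomials
$P$ of degree $<d$. This holds for the unit square by equivalence of
norms, and for general~$R$ by an affine change of variables. Now
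$|P|\leq|u|+Ce_R(u)$ on~$R$ by~(b), and H\"{o}lder's inequality gives
the assertion.\\[2.3mm]
(d) By~(b), the polynomial $P^d_Nu-P^d_Ru$ is bounded by
$C(e_R(u)+e_N(u))$ on the segment $I\cap R$. Its restriction to the
line through~$I$ is a polynomial of degree $<d$ in one variable. So
the same bound holds on all of~$I$, with a larger constant. It remains
to apply~(b) to~$N$. $\,\square$

\end{document}
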